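\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bba{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\qb{{\overline{\mathbb{Q}}}}

\begin{document}

\title[Heights of periodic points]{An elementary proof of the height bound for periodic points of cohomologically hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that the periodic points of a cohomologically hyperbolic birational self-map over the algebraic numbers have bounded height, as long as their orbits avoid a certain proper closed subset. We give a short elementary proof, which also covers non-invertible maps. The known proofs rest on the bigness of a divisor on a birational model. Ours uses B\'ezout's inequality and a single count of the coefficients of a polynomial. The same argument recovers Wang's theorem on the Kawaguchi--Silverman conjecture for surfaces.
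\end{abstract}

\maketitle

\section{Introduction}\label{intr}

All varieties, maps and points in this paper are defined over $\qb$. By a theorem of Northcott \cite{Nor50}, the periodic points of an endomorphism of $\PP^N$ of degree at least two have bounded height. After studying H\'enon maps \cite{Si94}, Silverman conjectured the same for the isolated periodic points of a polynomial automorphism of $\bba^N$ \cite[Conjecture 7.21]{Si07}. Matsuzawa and Sano \cite{MS26} have found a counterexample in dimension three.

There is, however, a general positive result for \emph{cohomologically hyperbolic} maps, those for which one dynamical degree $\delta_p(f)$ exceeds all the others. Given a dominant rational self-map $f$ of $X$, write $X(\qb)_f$ for the set of points $P$ such that $f$ is defined at each of $P, f(P), f^2(P),\dots$, and write $\OO_f(P)$ for this forward orbit.

\begin{theorem}\label{bdd}
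Let $f: X \dashrightarrow X$ be a cohomologically hyperbolic dominant rational self-map of a smooth projective variety. Then, for some proper Zariski closed subset $Z \subsetneq X$, the height is bounded on
\[ \{ P \in X(\qb)_f : P \text{ is $f$-periodic and } \OO_f(P) \cap Z = \varnothing \}. \]
\end{theorem}

The birational case is Wang's theorem \cite[Theorem 1.1]{Wa22}. (The set considered there is defined with full orbits, and so is contained in the one above.) The general case is due to Matsuzawa and Sano \cite[Theorem 1.8]{MS26}. The purpose of this paper is to give a simpler proof.

The known proofs compare the heights of $R$, $g(R)$ and $g^2(R)$ for a large iterate $g$ of $f$, and their main difficulty is to show that the corresponding divisor on a birational model of $X$ is big. Wang resolves the indeterminacies, applies Siu's criterion \cite[Theorem 2.2.15]{La04}, and bounds the resulting mixed intersection numbers by Dang's inequality for cycle classes of higher codimension \cite{Da20}. The weighted version of Matsuzawa and Wang \cite[Propositions 3.4 and 3.5]{MW22} also needs the log-concavity of the dynamical degrees. Xie \cite{Xi24} developed such inequalities systematically, and \cite{MS26} takes its key inequality from these two papers.

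We keep the three-term comparison but prove it differently. Let $N=\dim X$. We retain only $N+1$ rational functions of $R$: one coordinate of $g(R)$, together with $N-p$ linear functions of $R$ and $p$ linear functions of $g^2(R)$. They satisfy one irreducible polynomial relation $F=0$. B\'ezout's inequality shows that the degree of $F$ in the first variable is much larger than its degrees in the others. By linear algebra, some multiple of $F$ has a long gap in the exponents of that variable, and the height inequality can be read off from this multiple. The proof uses no resolution of indeterminacy, no big divisors or base loci, neither Siu's nor Dang's inequality, and no log-concavity.

The same height inequality gives a lower bound for the arithmetic degree, whose definition is recalled in Section \ref{prel}. We say that the \emph{dynamical Mordell--Lang conjecture holds for $(X,f)$} if, for every $P\in X(\qb)_f$ and every closed subvariety $Y\subset X$, the set $\{i\geq 0: f^i(P)\in Y\}$ is a finite union of arithmetic progressions, single integers being allowed.

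\begin{theorem}\label{ad}
Let $f$ be as in Theorem \ref{bdd}, with largest dynamical degree $\delta_p(f)$, and suppose that the dynamical Mordell--Lang conjecture holds for $(X,f)$. If $P\in X(\qb)_f$ has Zariski dense orbit, then
\[ \underline{\alpha}_f(P)\geq \delta_p(f)/\delta_{p-1}(f). \]
If moreover $p=1$, then $\alpha_f(P)$ exists and is equal to $\delta_1(f)$.
\end{theorem}

For surfaces with $\delta_1(f)>\delta_2(f)$, this is Wang's result on the Kawaguchi--Silverman conjecture \cite[Theorem 1.3]{Wa22}, from which Xie \cite{Xi24} has since removed the Mordell--Lang hypothesis. In arbitrary dimension it is due to Matsuzawa and Wang \cite{MW22}.

\begin{remark}
$(1)$ The idea of passing to a large iterate $g$ and comparing the $p$-th degree of $g^2$ with products of consecutive degrees of $g$ is Wang's. Three-term height inequalities go back to work on affine automorphisms, such as \cite{Si94, Ka06}. Our last step, which looks at the highest point of a cycle, is a standard device.

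\smallskip $(2)$ Lemma \ref{gap} adapts to several variables the kind of auxiliary polynomial used for the quasi-equivalence of heights on a plane curve; see Habegger \cite{Ha16}. Height inequalities of the same type can be derived from Siu's criterion, and an effective one for correspondences is proved in \cite[Section 6]{Ha12}. Silverman \cite{Si11} bounded heights by means of the algebraic equation of a coordinate function, without the control of the coefficients that is needed here. Lemma \ref{bez} takes the place of Dang's inequality, and is a variant of the familiar B\'ezout argument for the submultiplicativity of degrees on $\PP^N$. Our contribution is the reduction to $N+1$ functions, which makes these elementary tools sufficient.
\end{remark}

Section \ref{prel} lists the standard facts that we use, and Section \ref{tel} contains the two lemmas. Theorems \ref{bdd} and \ref{ad} are proved in Sections \ref{pf1} and \ref{pf2}.

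\section{Preliminaries}\label{prel}

Let $X$ be a smooth projective variety of dimension $N\geq 1$. Fix an embedding $X\subset\PP^M$ such that $X^\circ=X\cap\bba^M$ is non-empty, and let $x_1,\dots,x_M$ be the coordinates of $\bba^M$. A \emph{linear function} is a polynomial of degree at most one in these coordinates.

For $y_1,\dots,y_N\in\qb(X)$, put
\[ \deg(y_1,\dots,y_N)=[\qb(X):\qb(y_1,\dots,y_N)] \]
if the $y_i$ are algebraically independent, and $\deg(y_1,\dots,y_N)=0$ otherwise. This is the number of points in a general fibre of $(y_1,\dots,y_N):U\to\bba^N$, for any dense open set $U\subset X$ on which the $y_i$ are regular.

Let $g:X\dashrightarrow X$ be dominant and let $H$ be the hyperplane class. For $0\leq k\leq N$, the \emph{$k$-th degree} of $g$ is the positive integer
\[ d_k(g)=\big(\mathrm{pr}_1^*H^{N-k}\cdot \mathrm{pr}_2^*H^{k}\cdot \Gamma_g\big), \]
where $\Gamma_g\subset\PP^M\times\PP^M$ is the closure of the graph. We set $d_{N+1}(g)=0$. The \emph{dynamical degrees} of a dominant self-map $f$ are
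\[ \delta_k(f)=\lim_{n\to\infty} d_k(f^n)^{1/n}. \]
They are well defined and do not depend on the polarization \cite{DS05, Da20}.

\begin{definition}
The map $f$ is \emph{cohomologically hyperbolic} if there is $p\in\{1,\dots,N\}$ with $\delta_p(f)>\delta_k(f)$ for every $k\in\{0,\dots,N\}\setminus\{p\}$.
\end{definition}

We use two classical forms of B\'ezout's theorem. The degree of a pure-dimensional locally closed subset of $\PP^M$ is the number of its points on a general linear subspace of complementary dimension.

\begin{itemize}
\item[(B1)] Let $U\subset X^\circ$ be a dense open set on which $g$ is a morphism to $X^\circ$. For linear functions $\ell_1,\dots,\ell_N$, the system
\[ \ell_i(R)=0\quad (i\leq N-k),\qquad \ell_i(g(R))=0\quad (i>N-k) \]
has at most $d_k(g)$ isolated solutions $R\in U$ \cite[\S 12.2]{Fu98}. For general $(\ell_1,\dots,\ell_N)$ it has exactly $d_k(g)$ solutions, by Bertini's theorem.

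\smallskip
\item[(B2)] An intersection of pure-dimensional locally closed subsets $W_1,\dots,W_r$ of $\PP^M$ has at most $\prod_i\deg W_i$ isolated points \cite[Example 12.3.1]{Fu98}.
\end{itemize}

We write $h\geq 0$ for the absolute logarithmic Weil height, both on $\PP^M(\qb)$ and on $\qb$ (see \cite[Part B]{HS00}). If $h$ is bounded on a subset of $X(\qb)$, then so is the height attached to any ample divisor. For $z\in\qb$, $m\geq1$, $R\in\bba^M(\qb)$ and a fixed linear function $\ell$, we have
\begin{equation}\label{h1}
h(z^m)=m\,h(z),\quad h(R)\leq\sum_{j=1}^M h(x_j(R)),\quad h(\ell(R))\leq h(R)+O(1).
\end{equation}
If $G$ and $G'$ are fixed polynomials in $r$ variables, both of degree at most $n_i$ in the $i$-th variable, then
\begin{equation}\label{h2}
h\big(G(z)/G'(z)\big)\leq\sum_{i=1}^r n_i\,h(z_i)+O(1)\qquad\text{for } z\in\qb^{\,r},\ G'(z)\neq0.
\end{equation}
Indeed, at each place $v$, both $|G(z)|_v$ and $|G'(z)|_v$ are bounded by a constant $c_v$ times $\prod_i\max\{1,|z_i|_v\}^{n_i}$, and $c_v=1$ for almost all $v$.

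Finally, for $P\in X(\qb)_f$, let $\underline{\alpha}_f(P)$ and $\overline{\alpha}_f(P)$ be the lower and upper limits of $\max\{1,h(f^i(P))\}^{1/i}$ as $i\to\infty$. When they agree, their common value is the \emph{arithmetic degree} $\alpha_f(P)$.

\section{Technical lemmas}\label{tel}

The first lemma turns degrees of field extensions into a height inequality.

\begin{lemma}\label{gap}
Let $t,y_1,\dots,y_N\in\qb(X)$ with $D=\deg(y_1,\dots,y_N)>0$, and put $D_i=\deg(y_1,\dots,y_{i-1},t,y_{i+1},\dots,y_N)$. Then
\[ D\,h(t(R))\leq(2N+1)\sum_{i=1}^N D_i\,h(y_i(R))+O(1) \]
for all $R$ in a dense open subset of $X$.
\end{lemma}

\begin{proof}
Write $y=(y_1,\dots,y_N)$. The ideal of relations among $t,y_1,\dots,y_N$ is generated by an irreducible polynomial $F\in\qb[T,Y_1,\dots,Y_N]$. Let $m=\deg_TF\geq 1$, $m_i=\deg_{Y_i}F$ and $\nu=[\qb(X):\qb(t,y)]$. Then
\[ D=\nu m\qquad\text{and}\qquad D_i=\nu m_i. \]
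Indeed, if a variable occurs in $F$, then the other $N$ functions are algebraically independent, and $F$ remains irreducible over the field they generate, by Gauss's lemma. If $Y_i$ does not occur in $F$, then $D_i=0=m_i$.

Consider the polynomials $S$ with $\deg_TS<2m$ and $\deg_{Y_i}S\leq 2Nm_i$ for all $i$. For each of them there is a unique expression
\[ FS=G_0+G_1T^m+G_2T^{2m},\qquad \deg_TG_j<m,\quad \deg_{Y_i}G_j\leq(2N+1)m_i. \]
Since $(1+\frac1{2N})^N<2$, we have
\[ m\prod_{i=1}^N\big((2N+1)m_i+1\big)<2m\prod_{i=1}^N(2Nm_i+1). \]
The two sides are the dimensions of the target and of the source of the linear map $S\mapsto G_1$. So we can choose $S\neq0$ with $G_1=0$, and then
\[ G_0(t,y)+G_2(t,y)\,t^{2m}=0. \]
The function $G_2(t,y)$ is not zero. Otherwise $F$ would divide both $G_2$ and $G_0$, whose degrees in $T$ are less than $m$, and we would get $FS=0$.

On the dense open set where $t$ and the $y_i$ are regular and $G_2(t,y)$ does not vanish, we have $t^{2m}=-G_0(t,y)/G_2(t,y)$. There, \eqref{h1} and \eqref{h2} give
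\[ 2m\,h(t(R))\leq m\,h(t(R))+(2N+1)\sum_{i=1}^N m_i\,h(y_i(R))+O(1). \]
Subtract $m\,h(t(R))$ and multiply by $\nu$.
\end{proof}

The second lemma will bound the numbers $D_i$.

\begin{lemma}\label{bez}
Let $g:X\dashrightarrow X$ be dominant, and let $a,b\geq0$ with $a+b=N-1$. Let $u=(u_1,\dots,u_a)$ and $v=(v_1,\dots,v_b)$ be tuples of linear functions, and let $\ell$ be a linear function. Then
\[ \deg(u,\ \ell\circ g,\ v\circ g^2)\leq d_{b+1}(g)\,d_b(g). \]
\end{lemma}

\begin{proof}
We may assume that the $N$ functions on the left are algebraically independent. As $g$ is generically finite, there are dense open sets $U,V\subset X^\circ$ such that $g$ induces a finite morphism $U\to V$ and a morphism $V\to X^\circ$. After shrinking $V$ and replacing $U$ by its preimage, all non-empty fibres of $(g,u):U\to V\times\bba^a$ have the same cardinality $\mu$. (If $g$ is birational, then $\mu=1$.)

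For a general point $(\alpha,\tau,\beta)\in\bba^a\times\bba^1\times\bba^b$, put
\[ L=\{R\in U: u(R)=\alpha\},\quad W=g(L),\quad W'=\{R\in V: v(g(R))=\beta\}. \]
The sets $L$ and $W'$ are general fibres of dominant maps, and $g:U\to V$ is finite. Hence $W$ and $W'$ are closed in $V$, of pure dimensions $b+1$ and $N-b$. The map $g:L\to W$ is exactly $\mu$-to-one. Cutting $W$ by $b+1$ general hyperplanes and $W'$ by $N-b$ general hyperplanes, we obtain from (B1) that
\[ \mu\deg W\leq d_{b+1}(g)\qquad\text{and}\qquad \deg W'\leq d_b(g). \]
The fibre of $(u,\ell\circ g,v\circ g^2):U\to\bba^N$ over $(\alpha,\tau,\beta)$ is finite, and it is the preimage in $L$ of $W\cap W'\cap\{\ell=\tau\}$. By (B2), it has at most $\mu\deg W\deg W'$ points.
\end{proof}

\section{Proof of Theorem \ref{bdd}}\label{pf1}

Together, the two lemmas give a three-term inequality for every dominant map. Put $\kappa=MN(2N+1)$, and note that $\kappa$ does not depend on the map.

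\begin{lemma}\label{three}
Let $g:X\dashrightarrow X$ be dominant and let $1\leq p\leq N$. There are a constant $C>0$ and a dense open set $U\subset X$, on which $g$ and $g^2$ are defined, such that for all $R\in U(\qb)$,
\[ h(g(R))\leq\frac{\kappa\, d_p(g)}{d_p(g^2)}\Big(d_{p+1}(g)\,h(R)+d_{p-1}(g)\,h(g^2(R))\Big)+C. \]
\end{lemma}

\begin{proof}
Take general linear functions $\ell_1,\dots,\ell_N$, and set
\[ y_i=\ell_i\quad(i\leq N-p),\qquad y_i=\ell_i\circ g^2\quad(i>N-p). \]
The tuple $(\ell_i)$ stays general when we subtract general constants from its entries. So (B1), applied to $g^2$, gives $\deg(y_1,\dots,y_N)=d_p(g^2)$.

Apply Lemma \ref{gap} with $t=x_j\circ g$. By Lemma \ref{bez}, with $b=p$ and with $b=p-1$, and by \eqref{h1}, we have on a dense open set
\begin{align*}
D_i&\leq d_{p+1}(g)\,d_p(g), & h(y_i(R))&\leq h(R)+O(1) && (i\leq N-p),\\
D_i&\leq d_p(g)\,d_{p-1}(g), & h(y_i(R))&\leq h(g^2(R))+O(1) && (i>N-p).
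\end{align*}
Therefore, on a dense open set, $d_p(g^2)\,h\big(x_j(g(R))\big)$ is at most
\[ N(2N+1)\,d_p(g)\Big(d_{p+1}(g)\,h(R)+d_{p-1}(g)\,h(g^2(R))\Big)+O(1). \]
Sum over $j=1,\dots,M$ and use \eqref{h1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}]
Let $\delta_p(f)$ be the largest dynamical degree. For $g=f^n$, Lemma \ref{three} reads
\begin{equation}\label{key}
h(f^n(R))\leq A_n\,h(R)+B_n\,h(f^{2n}(R))+C_n\qquad\text{for } R\in U_n(\qb),
\end{equation}
where $U_n\subset X$ is dense and open, and $C_n>0$. By the definition of the dynamical degrees, the coefficients satisfy
\begin{equation}\label{lim}
\lim_{n\to\infty}A_n^{1/n}=\frac{\delta_{p+1}(f)}{\delta_p(f)}<1,\qquad
\lim_{n\to\infty}B_n^{1/n}=\frac{\delta_{p-1}(f)}{\delta_p(f)}<1.
\end{equation}
Fix $n$ with $A_n,B_n\leq 1/3$, and let $Z=X\setminus U_n$.

Let $P\in X(\qb)_f$ be a periodic point whose orbit avoids $Z$, and let $Q$ be a point of largest height in $\OO_f(P)$. Since $f$ permutes this finite set, $Q=f^n(R)$ for some $R\in\OO_f(P)$. Then \eqref{key} gives $h(Q)\leq\frac23h(Q)+C_n$. Hence $h(P)\leq h(Q)\leq3C_n$.
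\end{proof}

\section{Proof of the remaining theorem}\label{pf2}

\begin{proof}[Proof of Theorem \ref{ad}]
We first recall why the orbit of $P$ visits each proper closed subset only finitely many times. Otherwise, by hypothesis, there are $q\geq1$ and $s\geq0$ such that the closure of $\{f^{qk+s}(P):k\geq0\}$ has dimension less than $N$. The same then holds for the images of this set under $f,\dots,f^{q-1}$. These $q$ sets cover all but finitely many points of $\OO_f(P)$, which contradicts its density.

In particular, the points $f^i(P)$ are distinct. They are all defined over one number field, so $h(f^i(P))\to\infty$ by Northcott's finiteness theorem.

Take any $n$ for which $A_n,B_n\leq1/3$ in \eqref{key}. Fix $0\leq r<n$ and put $h_k=h(f^{nk+r}(P))$. There is $k_0\geq 1$ such that
\[ h_k\leq\tfrac13h_{k-1}+B_nh_{k+1}+C_n\qquad\text{for all }k\geq k_0. \]
Since $h_k\to\infty$, some $k\geq k_0$ satisfies $h_k\geq\max\{h_{k-1},3C_n\}$. For such a $k$ the inequality gives
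\[ h_{k+1}\geq\frac{h_k}{3B_n}\geq h_k, \]
so $k+1$ satisfies the same condition. By induction, $\liminf_k h_k^{1/k}\geq(3B_n)^{-1}$. This holds for each $r$, and thus $\underline{\alpha}_f(P)\geq(3B_n)^{-1/n}$. Letting $n\to\infty$ and using \eqref{lim}, we obtain $\underline{\alpha}_f(P)\geq\delta_p(f)/\delta_{p-1}(f)$.

For $p=1$ this says that $\underline{\alpha}_f(P)\geq\delta_1(f)$. As in \cite{Wa22}, we conclude by Matsuzawa's upper bound \cite[Theorem 1.4]{Ma20}: for every dominant rational self-map $f$ of a smooth projective variety $X$ over $\qb$ and every $P\in X(\qb)_f$, one has $\overline{\alpha}_f(P)\leq\delta_1(f)$.
\end{proof}

\end{document}
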